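\documentclass[12pt,a4paper,reqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\tA}{\widetilde{\mathcal A}}

\title{Lagrangian Klein bottles in rational and ruled surfaces\\ and the exact Luttinger count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Kodaira dimension $-\infty$, Dai, Hao and Ning bounded the number of Klein bottle Luttinger equivalence classes from below by a lattice-theoretic count. They showed that the bound is attained for at most four blowups of $\CP^2$ and at most three blowups of an irrational ruled surface. We prove that it is attained for any number of blowups. This follows from a necessary and sufficient cohomological condition for a mod $2$ class to contain a Lagrangian Klein bottle, valid on all blown-up irrational ruled surfaces and on rational surfaces with $c_1\cdot[\omega]\ge0$. The sign condition is sharp. When it fails, a rational surface can contain a null-homologous Lagrangian Klein bottle, and a single surgery can produce a blown-up Enriques or Dolgachev surface.
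\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The geography problem}\label{sec:geo}

Auroux \cite{Au} asked whether closed integral symplectic four-manifolds with the same $c_1^2$, $c_2$, $c_1\cdot[\omega]$ and $[\omega]^2$ are always connected by Luttinger surgeries on Lagrangian tori. The answer is negative \cite{Ii,DHN}. The surgery also makes sense on a Lagrangian Klein bottle (KB) \cite{Ne,Sh}, and there it can do more: it turns $S^2\times S^2$ into $\CP^2\#\bCP$ \cite{AE}. Dai, Hao and Ning \cite{DHN} showed that KB surgery preserves the {\bf extended Auroux data}
\[
\tA=(c_1^2,\,c_2,\,P,\,Q,\,b_1),\qquad P=c_1\cdot[\omega],\quad Q=[\omega]^2.
\]
They asked for the number $\cN_{\tA}$ of closed integral symplectic four-manifolds with data $\tA$, up to symplectomorphism and KB Luttinger surgery. The data are {\bf realizable} if this number is nonzero.

Throughout, $X$ is one of the manifolds
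\[
X_n=\CP^2\#n\bCP\quad(n\ge2),\qquad X_{g,k}=(S^2\times\Sigma_g)\#k\bCP\quad(g,k\ge1),
\]
which we call the rational and the ruled case. Put $\Lambda=H_2(X;\ZZ)$ and identify homology with cohomology. Let $c_1$ be the standard first Chern class and $\cC$ its symplectic cone. In the ruled case, $F$ is the fiber class. Let $G$ be the group of isometries of $\Lambda$ preserving $c_1$, the component of the positive cone containing $\cC$, and, in the ruled case, $F$. The Weyl group $W\subset G$ is the subgroup induced by diffeomorphisms. It equals $G$ in the ruled case and for $n\le10$, but not in general.

For a class $v$ with $v^2=-4$, write $R_v(x)=x+\frac12(x\cdot v)v$. Let $\Delta$ be the set of $v\in\Lambda$ with $v^2=-4$, $c_1\cdot v=0$ and, in the ruled case, $F\cdot v=0$. An {\bf algebraic surgery} is a real isometry $\phi=\alpha R_v$ with $\alpha\in G$ and $v\in\Delta$. Its {\bf class} is $v\bmod2$.

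The two surgery graphs of \cite{DHN} have as vertices the classes $x\in\cC\cap\Lambda[1/2]$ with $c_1\cdot x=P$ and $x^2=Q$. In both, $x$ is joined to $wx$ for $w\in W$. The {\bf algebraic graph} also joins vertices $x$ and $\phi x$ for every algebraic surgery $\phi$. The {\bf geometric graph} joins vertices $x$ and $R_vx$ when a symplectic form in the class $x$ has a Lagrangian Klein bottle in the class $v\bmod2$. Let $\mathbb X$ and $\mathbb Y$ be the unions of the components containing an integral vertex, in the algebraic and the geometric graph respectively. Theorems 1.7 and 1.8 of \cite{DHN} give
\[
\#\pi_0(\mathbb X)\le\cN_{\tA}\le\#\pi_0(\mathbb Y)<\infty
\]
for the data of $X_n$ with $P>0$, and for those of $X_{g,k}$ with $g\ge2$ or $P>-k$. The upper bound is shown there to be attained for $n\le10$ and for all $k$, but it depends on knowing which Klein bottles exist. The lower bound is purely arithmetic, and is shown to be attained for $n\le4$ and for $k\le3$.

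\subsection{Main results}

The two bounds always agree.

\begin{theorem}\label{thm:count}
Let $\tA$ be realizable and of one of the following forms:
\begin{enumerate}[nosep,label=\textup{(\roman*)}]
\item $(9-n,\,3+n,\,P,\,Q,\,0)$, where $n\ge2$ and $P>0$, or $n\ge10$ and $P=0$;
\item $(8-8g-k,\,4-4g+k,\,P,\,Q,\,2g)$, where $g,k\ge1$, and $P>-k$ if $g=1$.
\end{enumerate}
Then the algebraic and geometric graphs have the same components, and
\[
\cN_{\tA}=\#\pi_0(\mathbb X)=\#\pi_0(\mathbb Y)<\infty.
\]
For realizable data as in \textup{(ii)} but with $g=1$ and $P\le-k$, we have $\cN_{\tA}=\infty$.
\end{theorem}

This is a consequence of the following existence theorem.

\begin{theorem}\label{thm:exist}
Let $\omega$ be a symplectic form on $X$ with class $x\in\cC$. In the rational case assume $c_1\cdot x\ge0$. For $\beta\in H_2(X;\ZZ_2)$ the following are equivalent.
\begin{enumerate}[nosep,label=\textup{(\alph*)}]
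\item $(X,\omega)$ contains an embedded Lagrangian Klein bottle in the class $\beta$.
\item There is $v\in\Delta$ with $v\bmod2=\beta$ and $R_vx\in\cC$.
\item There is an algebraic surgery $\phi$ of class $\beta$ with $\phi x\in\cC$.
\end{enumerate}
For any $\phi$ as in \textup{(c)}, Luttinger surgery on any such bottle gives $X$ with a symplectic form in the class $\phi x$.
\end{theorem}

The implication (a)$\Rightarrow$(c) is essentially in \cite{DHN}. The corresponding criterion for $S^2\times S^2$ is due to Evans \cite{Ev} and Adaloglou--Evans \cite{AE}. The implication (b)$\Rightarrow$(a) is proved in \cite{DHN} for $n\le3$, for $n=4$ with $R_vx\ne x$, and for the fiber class of $X_{g,k}$. In the ruled case the criterion becomes a set of quadrilateral inequalities (Corollary \ref{cor:quad}), which gives an explicit count for $k=4$ (Corollary \ref{cor:four}). It also shows that characteristic Klein bottles with $c_1\cdot[\omega]\ge0$ do not exist for $n=13,21,\dots$, the values left open in \cite[Lemma 3.4]{DHN}.

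One would like to drop the sign condition in Theorem \ref{thm:exist}. This is impossible. Write $E(1)_{2,j}$ for the rational elliptic surface after logarithmic transforms of multiplicities $2$ and $j$.

\begin{theorem}\label{thm:sharp}
For every $j\ge2$ there are an integral symplectic form $\omega$ on $X_{10}$ with $c_1\cdot[\omega]<0$ and a Lagrangian Klein bottle $L$ whose Luttinger surgery is diffeomorphic to $E(1)_{2,j}\#\bCP$. The Kodaira dimension changes from $-\infty$ to $0$ if $j=2$, and to $1$ if $j\ge3$.

Moreover, if $x\in\cC$ is any class on $X_{10}$ with $c_1\cdot x=0$, then for all small $\epsilon>0$ a symplectic form in the class $x+\epsilon c_1$ has a Lagrangian Klein bottle that is zero in $H_2(X_{10};\ZZ_2)$.
\end{theorem}

The examples of \cite[Theorem 6.1]{DHN} change the Kodaira dimension between $1$ and $2$. Theorem \ref{thm:sharp} shows that even rationality is not preserved. It also shows that the non-vanishing theorem of Shevchishin and Nemirovski needs its sign hypothesis on rational surfaces. In \cite{Sh} that theorem is worded for ruled manifolds with blowups allowed; it should be read with the hypothesis $c_1\cdot[\omega]>0$ under which it is stated in \cite{Ne}.

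All our bottles come from one construction. If a symplectic sphere of square $-4$ is inflated until its class has negative area, a Lagrangian Klein bottle appears in its mod $2$ class. The inflation is that of Li--Usher \cite{LU}, and the bottle is the visible one of \cite{Ev}. Spheres of square $-4$ were used to study Lagrangian projective planes by Borman--Li--Wu \cite{BLW} and Shevchishin--Smirnov \cite{SS}. They were classified by Dorfmeister--Li--Wu \cite{DLW}, who also noted their relation to $E(1)_{2,j}$. The device of blowing up points on the gluing curve is adapted from \cite[Proposition 4.12]{DHN}. The main work here is to show that an algebraic surgery always supplies a suitable sphere.

We do not classify the Klein bottles in rational surfaces with $c_1\cdot[\omega]<0$, and we do not give a closed formula for $\#\pi_0(\mathbb X)$ for general $n$ and $k$.

\medskip\noindent
{\bf Organization of the paper.} Section \ref{sec:lattice} collects known facts and extracts a class of square $-4$ from an algebraic surgery. Section \ref{sec:sum} contains the geometric construction. Theorem \ref{thm:exist} is proved in Sections \ref{sec:rational} and \ref{sec:ruled}, Theorem \ref{thm:count} in Section \ref{sec:count}, and Theorem \ref{thm:sharp} in Section \ref{sec:kod}.

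\section{KB Luttinger surgery and neighboring lattices}\label{sec:lattice}

\subsection{Symplectic cones}

Let $M$ be a symplectic rational or ruled four-manifold. A real class is {\bf forward} if it lies in the component of $\{y^2>0\}$ containing the symplectic class. Let $\cE(M)$ be the set of classes of symplectic spheres of square $-1$. Let $\cC(M)$ be the set of forward classes of symplectic forms with the given first Chern class. We call a class {\bf nef} if it is forward and nonnegative on $\cE(M)$, and we write $\cE=\cE(X)$. We use the following facts.
\begin{enumerate}[label=(S\arabic*),nosep]
\item $\cC(M)$ is the open convex cone of forward classes that are positive on $\cE(M)$. Distinct elements of $\cE(M)$ pair nonnegatively \cite{LiLiu}.
\item Cohomologous symplectic forms on $X$ are related by a diffeomorphism acting trivially on $H_2$ \cite{KK,HK}. Thus condition (a) depends only on $x$ and $\beta$.
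\item An element of $G$ that maps some point of $\cC$ into $\cC$ lies in $W$ (\cite[Theorem 2.8]{LiLi}, \cite[\S4]{LW}).
\item Let $Z\subset M$ be a connected symplectic surface. Every class in $\cC(M)$ that is positive on $Z$ contains a symplectic form for which $Z$ is symplectic (\cite[Theorem 2.13]{DL}, \cite[Proposition 1.2.15]{MO}).
\item With $Z$ as in (S4), pairwise orthogonal classes in $\cE(M)$ that pair nonnegatively with $Z$ are represented by disjoint symplectic spheres meeting $Z$ positively and transversally \cite[Theorem 1.2.7(iii)]{MO}.
\end{enumerate}
If $y$ is nef, then $y^\perp$ is negative definite. By (S1), the exceptional classes on which $y$ vanishes are therefore pairwise orthogonal, and $y$ lies in the symplectic cone of the manifold obtained by blowing them down.

\subsection{Algebraic surgeries}

For a mod $2$ class $\beta$, put $\Lambda_\beta=\{z\in\Lambda:z\cdot\beta=0\bmod 2\}$. The lattice $\Gamma$ below is a $2$-neighbor of $\Lambda$ in Kneser's sense; compare \cite[Lemma 3.6 and Remark 3.7]{DHN}.

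\begin{lemma}\label{lem:neighbor}
Let $\phi$ be an algebraic surgery of class $\beta$, and put $\Gamma=\phi^{-1}\Lambda$.
\begin{enumerate}[nosep,label=\textup{(\roman*)}]
\item $\Lambda\cap\Gamma=\Lambda_\beta$ has index two in both lattices. If $z\in\Gamma\setminus\Lambda$, then $2z\in\Lambda$ and $2z\bmod2=\beta$.
\item $\phi^{-1}$ is an algebraic surgery.
\item If $\psi$ is another algebraic surgery of class $\beta$ and $\phi x,\psi x\in\cC$, then $\psi\phi^{-1}\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi=\alpha R_v$. Since $c_1$ is characteristic, $v\notin2\Lambda$. Choose $u\in\Lambda$ with $u\cdot v$ odd. Then $\Gamma=R_v\Lambda=\Lambda_\beta+\ZZ(u+v/2)$, which gives (i). For (ii), $\phi^{-1}=\alpha^{-1}R_{\alpha v}$. If $v+2z\in\Delta$ with $z\in\Lambda$, then $v\cdot z=-z^2\equiv c_1\cdot z=0\pmod 2$, so $z\in\Lambda_\beta$. Hence $\Gamma$ depends only on $\beta$. It follows that $\psi\phi^{-1}\in G$, and (S3) gives (iii).
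\end{proof}

\begin{proposition}[Dai--Hao--Ning]\label{prop:DHN}
Let $\omega$ and $x$ be as in Theorem \ref{thm:exist}, and let $L$ be a Lagrangian Klein bottle. The result of Luttinger surgery on $L$ can be identified with $X$ so that its symplectic class is $\phi x\in\cC$, where $\phi$ is an algebraic surgery of class $[L]$. The Klein bottle at the core of the reglued neighborhood represents the class of $\phi^{-1}$.
\end{proposition}

\begin{proof}
The isometry $\phi$ is the one induced by the common complement of the two bottles \cite[Lemma 2.6]{DHN}. The homology of this complement has image $\Lambda_{[L]}$, and likewise after surgery, which gives the last sentence. The rest is \cite[Lemmas 3.4, 3.6 and the proof of Proposition 3.9]{DHN} in the rational case with $c_1\cdot x>0$, and \cite[Proposition 4.2, Lemmas 4.8, 4.9]{DHN} in the ruled case. Suppose $X$ is rational and $c_1\cdot x=0$. As $H^2(L;\RR)=0$, we can make $c_1\cdot[\omega]$ positive by adding a small closed form that vanishes near $L$. This changes neither the smooth surgery, nor the isometry, nor the Chern classes.
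\end{proof}

This proves (a)$\Rightarrow$(c) in Theorem \ref{thm:exist}. With Lemma \ref{lem:neighbor}(iii) it also proves the last sentence of that theorem. Since (b)$\Rightarrow$(c) is trivial, it remains to deduce (a) and (b) from (c).

\subsection{The smallest odd exceptional class}\label{sec:normal}

Let $(x,\phi)$ satisfy (c). Put $\cC'=\phi^{-1}\cC$ and $\cE'=\phi^{-1}\cE\subset\Gamma$, so that $x\in\cC\cap\cC'$. Call an element of $\cE\cup\cE'$ {\bf odd} if it is not in $\Lambda_\beta$, and suppose that odd elements exist. Only finitely many classes of square $-1$ in $\Lambda\cup\Gamma$ have area below a given bound in absolute value. So there is an odd class $E_0$ of least area $e=x\cdot E_0>0$. We say that $(x,\phi)$ is {\bf normalized} if $E_0$ can be chosen in $\cE'$.

\begin{lemma}\label{lem:normal}
When odd classes exist, it suffices to prove \textup{(a)} and \textup{(b)} for normalized pairs.
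\end{lemma}

\begin{proof}
If $(x,\phi)$ is not normalized, then $(\phi x,\phi^{-1})$ is. Statement (a) for the latter pair gives a bottle for $\phi x$ in the class of $\phi^{-1}$. By Proposition \ref{prop:DHN} and Lemma \ref{lem:neighbor}(iii), surgery on it gives a form in the class $x$, with a core bottle in the class $\beta$. Statement (b) and Lemma \ref{lem:neighbor}(iii) give $\phi^{-1}=wR_v$ with $w\in W$. Then $\phi=w^{-1}R_{wv}$, so $R_{wv}x\in\cC$. The class of $wv$ is $\beta$ by Lemma \ref{lem:neighbor}(i).
\end{proof}

For a normalized pair, put $Z=-2E_0$ and $\tilde x=R_Zx=x-eZ$. Then $Z\in\Lambda$ and
\begin{equation}\label{eq:Z}
Z\bmod2=\beta,\qquad Z^2=-4,\qquad c_1\cdot Z=-2,\qquad \tilde x\cdot Z=2e.
\end{equation}
A class $E\in\cE$ is odd exactly when $E\cdot Z$ is odd, and then $x\cdot E\ge e$. Since $\tilde x\cdot E=x\cdot E-e\,(E\cdot Z)$, we obtain
\begin{equation}\label{eq:easy}
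\tilde x\cdot E>0\ \text{ if }E\cdot Z\le0,\qquad \tilde x\cdot E\ge0\ \text{ if }E\cdot Z=1.
\end{equation}

\section{Klein bottles from spheres of square $-4$}\label{sec:sum}

\subsection{The building block}

Give $\CP^1\times\CP^1$ coordinates $(z,w)$. Let $A$ and $B$ be the classes of $\{w=\mathrm{const}\}$ and $\{z=\mathrm{const}\}$. The closure of $\{zw^2=-1\}$ is a smooth rational curve in the class $2A+B$. For $m\ge0$, blow up $m$ points of this curve having distinct $z$-coordinates with $1<|z|<\infty$. Call the result $T_m$, the exceptional curves $G_i$, and the proper transform $V$. Thus
\[
V=2A+B-\textstyle\sum_iG_i,\qquad V^2=4-m.
\]

\begin{lemma}\label{lem:block}
For all large real $N$, the class $V+NB$ contains a symplectic form taming the complex structure of $T_m$, with a Lagrangian Klein bottle $L\subset\{|z|<1\}$ disjoint from $V$. Modulo $2$ we have $L\cdot A=1$ and $L\cdot G_i=0$.
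\end{lemma}

\begin{proof}
The class $V$ is positive on every component of every fiber of $z\colon T_m\to\CP^1$. Hence $V+N_0B$ contains a K\"ahler form $\Omega$ for some $N_0$. Let $\sigma$ be the Fubini--Study form of area one on $\CP^1$. Over the disk $\{|z|<1\}$ we can write $2w^*\sigma-\Omega=d\theta$, as both forms have area $2$ on a fiber. Let $\chi(z)\in[0,1]$ be supported in this disk and equal to $1$ on $\{|z|\le\frac12\}$. The closed form $\eta=\Omega+d(\chi\theta)$ is positive on the fibers over the disk and equals $\Omega$ elsewhere. By Thurston's argument, $\eta+(N-N_0)z^*\sigma$ tames the complex structure for large $N$.

Over $\{|z|\le\frac12\}$ this is the product form $(N-N_0)z^*\sigma+2w^*\sigma$. Its moment map $(\mu_1,\mu_2)$, normalized to vanish at $(0,0)$, has image $[0,(N-N_0)/5]\times[0,2]$. For large $N$ this region therefore contains the visible Lagrangian Klein bottle of \cite{Ev},
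\[
L=\{\,2\mu_1-\mu_2=1,\ \ zw^2\in[0,\infty]\,\}.
\]
On $L$ we have $z\ne0,\infty$, so $L$ misses $V$. A general sphere $\{w=\mathrm{const}\}$ meets $L$ once and transversally, and the $G_i$ miss $L$.
\end{proof}

\subsection{The symplectic sum}

\begin{proposition}\label{prop:flip}
Let $Z\subset X$ be a sphere of square $-4$ that is symplectic for some form with class in $\cC$. Let $\tilde x$ be a nef class with $\tilde x\cdot Z=2e>0$. Assume that every $E\in\cE$ with $\tilde x\cdot E=0$ satisfies $E\cdot Z=1$. Then $\tilde x+eZ$ contains a symplectic form with first Chern class $c_1$ that has a Lagrangian Klein bottle $L$ in the class $Z\bmod2$. Moreover:
\begin{enumerate}[nosep,label=\textup{(\roman*)}]
\item if $c_1-Z\in\cE$, we can arrange that $L$ is disjoint from a symplectic torus in the class $c_1$;
\item if $\tilde x\in\cC$, Luttinger surgery on $L$ is diffeomorphic to $X_Z\#\bCP$, where $X_Z$ is the rational blowdown of $Z$.
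\end{enumerate}
\end{proposition}

\begin{proof}
Let $E_1,\dots,E_m$ be the exceptional classes on which $\tilde x$ vanishes. By (S5) they are represented by disjoint spheres meeting $Z$ once each. Blow them down. We obtain a manifold $Y$ with $\tilde x\in\cC(Y)$ and a symplectic sphere $Z_0=Z+\sum E_i$ of square $m-4$.

Fix a small $\epsilon>0$. By (S4), the class $\tilde x-\epsilon Z_0$ contains a form on $Y$ for which $Z_0$ is symplectic. By Lemma \ref{lem:block} and scaling, the class $\epsilon V+eB$ contains a form on $T_m$ with a Lagrangian Klein bottle $L$ disjoint from $V$. The spheres $Z_0$ and $V$ have opposite squares and the same area $2e+\epsilon(4-m)$. Form the symplectic sum $Y\#_{Z_0=V}T_m$ \cite{Go}, in neighborhoods missing $L$.

The curve $V$ is a section of $w\colon T_m\to\CP^1$. The singular fibers contain $(-1)$-spheres in the classes $A-G_i$, disjoint from $V$. Contracting them leaves an $S^2$-bundle, and summing with an $S^2$-bundle along a section does not change $Y$. So the sum is $Y\#m\bCP=X$, with $E_i=A-G_i$. A class $y\in H_2(Y)$ is represented in the sum by gluing it to $y\cdot Z_0$ copies of $A$. The areas of $y$ and $E_i$ are therefore
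\[
(\tilde x-\epsilon Z_0)\cdot y+(e+\epsilon)\,Z_0\cdot y=(\tilde x+eZ)\cdot y,\qquad (e+\epsilon)-\epsilon=(\tilde x+eZ)\cdot E_i.
\]
Their mod $2$ intersection numbers with $L$ are $Z_0\cdot y=Z\cdot y$ and $1=Z\cdot E_i$. Their Chern numbers are $c_1(Y)\cdot y$ and $1$, because each copy of $A$ contributes $2$ and each gluing circle contributes $-2$. This identifies the symplectic class, the class of $L$ and the first Chern class.

For (i), the class $E^*=c_1-Z$ has $E^*\cdot E_i=0$ and $E^*\cdot Z_0=2$. By (S5) it is represented in $Y$ by a symplectic sphere meeting $Z_0$ positively at two points. A general fiber $\{z=c\}$ with $|c|>1$ meets $V$ at two points and misses $L$. Gompf's pairwise sum \cite[Theorem 1.4]{Go} glues these spheres to a symplectic torus disjoint from $L$. It pairs with $y\in H_2(Y)$ as $E^*\cdot y+Z_0\cdot y$, and with $E_i$ as $1$. So its class is $E^*+Z=c_1$.

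For (ii) we have $m=0$, and the surgery takes place in $T_0\setminus V$. It turns $T_0$ into $\CP^2\#\bCP$ \cite[Proposition 3.1]{AE}. There $V$ is a symplectic sphere of square $4$, so its class is twice that of a line. By (S5) it misses an exceptional sphere, and after blowing down it is a conic in $\CP^2$ up to diffeomorphism \cite{Mc}. Summing along a conic is the rational blowdown.
\end{proof}

\section{KB Luttinger surgery on rational manifolds}\label{sec:rational}

For a rational surface $M$, put $\cC^+(M)=\{x\in\cC(M):c_1\cdot x>0\}$ and $I(D)=D^2+c_1\cdot D$. We write $\cC^+=\cC^+(X)$.

\subsection{Classes of nonnegative index}

\begin{lemma}\label{lem:RR}
Let $M$ be rational and let $x\in\cC(M)$ satisfy $c_1\cdot x\ge0$. If $D\ne0$ is an integral class with $I(D)\ge0$ and $x\cdot D=0$, then $c_1\cdot x=0$ and $D=-c_1$.
\end{lemma}

\begin{proof}
By wall crossing \cite{KM}, one of $D$ and $-c_1-D$ has nonzero Seiberg--Witten invariant in Taubes' chamber. Such a class is zero or has positive area \cite{Ta}. This excludes $D$. The area of $-c_1-D$ is $-c_1\cdot x\le0$, so $-c_1-D=0$.
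\end{proof}

The next lemma is a version of the rationality theorem of Mori theory, with the usual approximation argument.

\begin{lemma}\label{lem:ray}
Let $M$ be rational. If $z$ lies in the closure of $\cC^+(M)$, with $z^2=0$ and $c_1\cdot z>0$, then $z$ is proportional to an integral class.
\end{lemma}

\begin{proof}
Let $U$ be the smallest rational subspace containing $z$. If $z\perp U$, then $U\cap U^\perp$ is a rational isotropic subspace containing $z$. It is a line since $b_2^+=1$, and we are done.

Otherwise choose $u\in U$ with $z\cdot u<0$ and $2z\cdot u+c_1\cdot z>0$. By Kronecker's theorem there are integral classes $D=qz+u_q$ with $q\to\infty$ and $u_q\to u$. For large $q$,
\[
I(D)=q\,(2z\cdot u_q+c_1\cdot z)+O(1)>0,
\]
and $D$ is positive on a fixed point of $\cC^+(M)$. By Lemma \ref{lem:RR} and convexity, $D$ is positive on all of $\cC^+(M)$. Hence $z\cdot D\ge0$. But $z\cdot D=z\cdot u_q<0$.
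\end{proof}

\subsection{Recognizing a sphere of square $-4$}

\begin{lemma}\label{lem:sphere}
Let $X=X_n$, and let $Z\in\Lambda$ satisfy $Z^2=-4$ and $c_1\cdot Z=-2$. Suppose that $Z^\perp$ meets $\cC^+$. Then:
\begin{enumerate}[nosep,label=\textup{(\roman*)}]
\item $Z$ is represented by a symplectic sphere for some form with class in $\cC$;
\item there are $E\in\cE$ with $E\cdot Z=1$ and a nef class $y$ with $c_1\cdot y>0$ and $y\cdot Z=y\cdot E=0$;
\item if $Z$ is characteristic, then $n=5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the nef classes $y\in Z^\perp$ with $c_1\cdot y>0$, choose one vanishing on as many exceptional classes $E_1,\dots,E_r$ as possible. Blow these down to obtain $M$, so that $y\in\cC^+(M)$. Put $j_i=Z\cdot E_i$ and $Z_1=Z+\sum j_iE_i\in H_2(M)$. Then
\[
Z_1^2=-4+\sum j_i^2,\qquad c_1(M)\cdot Z_1=-2+\sum j_i,\qquad y\cdot Z_1=0.
\]

\smallskip\noindent{\bf Case 1: $Z_1=0$.} The nonzero $j_i$ are $(2)$ or $(-1,1,1,1)$. The first means $Z=-2E_i$, which is impossible since $Z^\perp$ meets $\cC$. So $Z=E_1-E_2-E_3-E_4$ after renumbering. This is the class of an exceptional sphere blown up at three points, which gives (i). For (ii) take $E=E_2$. If $Z$ is characteristic, the blowdown of $E_1,\dots,E_4$ has even intersection form. It is then $S^2\times S^2$, so $n=5$.

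\smallskip\noindent{\bf Case 2: $Z_1\ne0$.} Then $Z_1^2<0$, so $|j_i|\le1$. By Lemma \ref{lem:RR}, both $I(Z_1)$ and $I(-Z_1)$ are negative. As $I(-Z_1)=-2+\sum(j_i^2-j_i)$, every $j_i$ is $0$ or $1$. Hence $c_1(M)\cdot Z_1=Z_1^2+2$, and $I(Z_1)<0$ gives $Z_1^2=-q$ with $q\in\{2,3,4\}$.

Let $\Pi$ be the convex set of forward classes in $Z_1^\perp\subset H_2(M;\RR)$ that pair positively with $c_1(M)$. We claim that $\Pi\subset\cC(M)$. Otherwise a segment in $\Pi$ starting at $y$ has a first point outside $\cC(M)$. That point is a limit of symplectic classes of $M$, hence nef on $X$. It vanishes on $E_1,\dots,E_r$ and on a class in $\cE(M)$, against the choice of $y$.

Thus every isotropic ray in $\overline\Pi$ that is positive on $c_1(M)$ is rational, by Lemma \ref{lem:ray}. These rays form a nonempty open subset of a sphere of dimension $b_2(M)-3$ when $b_2(M)\ge3$. As there are only countably many rational rays, $b_2(M)\le3$. If $b_2(M)=3$, then $M=X_2$ and $c_1(M)$ is forward, so both boundary rays of $\Pi$ lie in $\overline{\cC(M)}$. The only isotropic rays there are spanned by the two conic bundle classes. Their orthogonal complement is spanned by an exceptional class, which contradicts $y\cdot Z_1=0$. Therefore $b_2(M)=2$.

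On $S^2\times S^2$, adjunction for $Z_1=aA+bB$ reads $(a-1)(b-1)=0$. On $\CP^2\#\bCP$, with line class $H$ and exceptional class $E$, adjunction for $Z_1=aH-bE$ reads $(a-b-1)(a+b-2)=0$. If $a+b=2$, then $-4\le Z_1^2<0$ forces $Z_1=-2E$, which is not orthogonal to $y$. In the remaining cases $Z_1$ is the class of the negative section of the Hirzebruch surface $\mathbb F_q$. So $Z$ is the class of this section blown up at $4-q$ points, which gives (i).

The fiber class $f$ of $\mathbb F_q$ has $f^2=0$ and $Z\cdot f=1$, so $Z$ is not characteristic. If $q<4$, then (ii) holds with any $E_i$ having $j_i=1$. If $q=4$, we have $r=n-1\ge1$. Take $E=f-E_1$, and replace $y$ by $Z+4f-E_1$. This is the class of a symplectic sphere of square $3$, so it is nef and positive on $c_1$. It is orthogonal to $Z$ and $E$.
\end{proof}

\subsection{Crossing the wall}

The set $\cE$ generates $\Lambda$ for $n\ge2$, so odd classes exist. Let $(x,\phi)$ be a normalized pair with $P=c_1\cdot x\ge0$, and use the notation of Section \ref{sec:normal}. Put
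\[
x_t=x-tZ=x+2tE_0,\qquad 0\le t\le e.
\]
Then $x_e=\tilde x$, $R_Zx_t=x_{e-t}$, $x_t^2\ge x^2$ and $c_1\cdot x_t=P+2t$. For $t<e/2$ we have $x_t\in\cC'$ by (S1), because $x_t\cdot E_0=e-2t$ and $E_0$ pairs nonnegatively with the rest of $\cE'$. Lemma \ref{lem:RR} applies to $(\Gamma,\cC')$ through $\phi$.

\begin{lemma}\label{lem:wall}
We have $x_t\in\cC^+$ for $0<t<e$. If $E\in\cE$ and $\tilde x\cdot E=0$, then either $E\cdot Z=1$, or $n=10$, $P=0$ and $E=c_1-Z$.
\end{lemma}

\begin{proof}
Let $E\in\cE$ and $j=E\cdot Z$. The function $x_t\cdot E$ is affine in $t$ and positive at $t=0$. For $j\le1$ the claims follow from \eqref{eq:easy}. So let $j\ge2$, and suppose that $x_t\cdot E=0$ for some $t\in(0,e]$.

Suppose $t<e/2$. If $j$ is even, then $E\in\Gamma$ and $I(E)=0$, contradicting Lemma \ref{lem:RR} for $x_t\in\cC'$. If $j$ is odd, then $u=E-E_0$ has $u^2=j-2>0$, and $x\cdot u\ge0$ by the minimality of $E_0$. So $u$ is forward, and $x_t\cdot E>x_t\cdot E_0>0$, a contradiction.

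Suppose $t=e/2$. Then $E$ and $Z$ lie in the negative definite space $x_t^\perp$. They are independent since $Z\notin2\Lambda$. Hence $j^2<4$, a contradiction.

Suppose $t>e/2$. Put $D=-R_ZE=-E-\frac j2Z$. Then
\[
x_{e-t}\cdot D=0,\qquad D^2=-1,\qquad c_1\cdot D=j-1.
\]
If $j$ is even, then $D\in\Gamma$ and $I(D)=j-2\ge0$. If $j$ is odd, then $2D\in\Gamma$ and $I(2D)=2j-6\ge0$. Apply Lemma \ref{lem:RR} to $x_{e-t}\in\cC'$. It gives $t=e$ and $P=0$, with $D=-c_1$ for even $j$ and $2D=-c_1$ for odd $j$.

This proves the first claim. In particular $x_{e/2}\in Z^\perp\cap\cC^+$, so Lemma \ref{lem:sphere} applies to $Z$. If $2D=-c_1$ with $j$ odd, then $c_1^2=-4$ and $c_1=2E+jZ$. So $n=13$ and $Z$ is characteristic, contradicting Lemma \ref{lem:sphere}(iii). If $D=-c_1$, then $c_1^2=-1$ and $j-1=1$. So $n=10$ and $E=c_1-Z$.
\end{proof}

\subsection{Realizing algebraic surgeries}

\begin{proof}[Proof of Theorem \ref{thm:exist} in the rational case]
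By Lemma \ref{lem:normal} we may assume that $(x,\phi)$ is normalized. By Lemma \ref{lem:wall}, $\tilde x$ is nef and Lemma \ref{lem:sphere} applies to $Z$.

\smallskip\noindent{\bf Step 1. Statement (a).}
Unless $n=10$, $P=0$ and $c_1-Z\in\cE$, all the hypotheses of Proposition \ref{prop:flip} hold. It gives a Klein bottle in the class $Z\bmod2=\beta$ for the symplectic class $\tilde x+eZ=x$.

In the remaining case, put $x^\tau=x-\tau c_1$ for a small $\tau>0$. This class lies in $\cC\cap\cC'$ and has $c_1\cdot x^\tau=\tau>0$. All exceptional areas drop by $\tau$, so $E_0$ is still a smallest odd class. Proposition \ref{prop:flip}(i) gives a form in the class $x^\tau$ with a Klein bottle $L$ in the class $\beta$, disjoint from a symplectic torus in the class $c_1$. This torus has square $-1$ and area $\tau$. By \cite[Theorem 1.1]{LU}, a symplectic sum along it with a ruled surface produces forms in the classes $x^\tau+tc_1$ for $0<t<2\tau$. The sum changes nothing near $L$. Take $t=\tau$.

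\smallskip\noindent{\bf Step 2. Statement (b).}
Take $E$ and $y$ from Lemma \ref{lem:sphere}(ii), and put $v=Z+2E$. Then $v\in\Delta$, $v\bmod2=\beta$ and $y\cdot v=0$.

We claim that $y$ is nonnegative on $\cE'$. It vanishes on $E_0$. For any other $E'\in\cE'$, one of $E'$ and $E'+E_0$ is a nonzero element of $\Lambda$, and both have $I\ge0$. The half-open segment $[x_{e/2},y)$ lies in $\cC^+\cap E_0^\perp$. By Lemma \ref{lem:RR}, $E'$ does not vanish on it. Since $x_{e/2}\cdot E'=x\cdot E'+e\,E_0\cdot E'>0$, the claim follows.

The class $c_1$ equals $1$ on all of $\cE\cup\cE'$. So for small $\epsilon>0$, the class $y'=y+\epsilon c_1$ lies in $\cC\cap\cC'$. It is fixed by $R_v$, so both $R_vy'$ and $\phi y'$ lie in $\cC$. Lemma \ref{lem:neighbor}(iii) gives $R_v\phi^{-1}\in W$, and hence $R_vx\in\cC$.
\end{proof}

\begin{corollary}
If $n\ge2$ and $(X_n,\omega)$ contains a characteristic Lagrangian Klein bottle, with $c_1\cdot[\omega]\ge0$, then $n=5$.
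\end{corollary}

\begin{proof}
A nonzero class $\beta$ is characteristic exactly when $\Lambda_\beta$ is even. This property is shared by the classes of $\phi$ and $\phi^{-1}$, so we may assume that the pair given by (c) is normalized. Apply Lemmas \ref{lem:wall} and \ref{lem:sphere}(iii).
\end{proof}

\section{KB Luttinger surgery on irrational ruled manifolds}\label{sec:ruled}

On $X_{g,k}$ the set $\cE$ consists of the classes $E_i$ and $F-E_i$, $1\le i\le k$. Write $a=x\cdot F$ and $\delta_i=x\cdot E_i$. A forward class lies in $\cC$ exactly when $0<\delta_i<a$ for all $i$. The elements of $\Delta$ are $\pm(F-2E_i)$ and the classes $dF-\sum m_iE_i$ with exactly four nonzero coefficients $m_i=\pm1$ and $2d=\sum m_i$.

\begin{proof}[Proof of Theorem \ref{thm:exist} in the ruled case]
Here $G=W$, so (b) and (c) are equivalent. If $\beta=F\bmod 2$, then (a) holds for every $x\in\cC$ by \cite[Proposition 4.12]{DHN}.

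Otherwise $\beta$ involves four of the $E_i$, and these are odd. We may assume that $(x,\phi)$ is normalized. The class $Z$ is orthogonal to $F$, has square $-4$ and reduces to $\beta$. So it has exactly four nonzero $E_i$-coefficients, each equal to $\pm1$. In particular $|E\cdot Z|\le1$ for every $E\in\cE$. By \eqref{eq:easy}, $\tilde x$ is nef and vanishes only on exceptional classes with $E\cdot Z=1$.

Renumber the $E_i$ and replace some of them by $F-E_i$, so that $Z=dF-E_1-E_2-E_3-E_4$. Then $c_1\cdot Z=-2$ gives $d=1$. Thus $Z$ is the class of a fiber blown up at four points, and Proposition \ref{prop:flip} gives (a).
\end{proof}

\begin{corollary}\label{cor:quad}
Up to renumbering and replacing $E_1$ by $F-E_1$, a Lagrangian Klein bottle in $X_{g,k}$ lies in the class $F$ or $E_1+E_2+E_3+E_4$ modulo $2$. The first class always contains one. The second contains one if and only if
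\[
0<s-\delta_i<a\quad(1\le i\le4),\qquad\text{where } s=\tfrac12(\delta_1+\delta_2+\delta_3+\delta_4).
\]
\end{corollary}

\begin{proof}
Since $G=W$, condition (b) does not depend on the lift $v$ of $\beta$. The reflection in $v=E_1+E_2-E_3-E_4$ replaces $(\delta_1,\delta_2,\delta_3,\delta_4)$ by $(s-\delta_2,s-\delta_1,s-\delta_4,s-\delta_3)$. It fixes $a$ and the other $\delta_i$.
\end{proof}

\section{The surgery graphs and the exact count}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $x$ and $\phi x$ be vertices. By Theorem \ref{thm:exist} and Lemma \ref{lem:neighbor}(iii), $\phi=wR_v$ with $w\in W$, and the class $v\bmod2$ contains a Lagrangian Klein bottle for $x$. So $x$, $R_vx$, $\phi x$ is a path in the geometric graph, with repetitions allowed. Hence the two graphs have the same components. In case (ii), and in case (i) with $P>0$, the bounds of \cite{DHN} recalled in Section \ref{sec:geo} now give the result.

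Let $n\ge10$ and $P=0$. A manifold with these data has $c_1^2<0$, so a small perturbation of its form has $c_1\cdot[\omega]>0$. By \cite{Liu,OO} it is rational or ruled, and hence it is $X_n$. By (S2) and (S3), the symplectomorphism classes with these data correspond to the $W$-orbits in $\cC$ with the given $P$ and $Q$. By Proposition \ref{prop:DHN} and Theorem \ref{thm:exist}, KB surgeries correspond to the moves $x\mapsto\phi x$ within $\cC$. These moves preserve $\Lambda[1/2]$, so $\cN_{\tA}=\#\pi_0(\mathbb X)$.

For finiteness we refine the estimate in \cite[Proposition 3.9]{DHN}. An integral vertex is $W$-equivalent to a class $hH-\sum e_iE_i$ with $e_1\ge\dots\ge e_n\ge1$ and $h\ge e_1+e_2+e_3$. Put $m=e_3$. Since $\sum e_i=3h$,
\[
Q=h(h-3m)-\sum_ie_i(e_i-m)\ge(h-e_1)(h-3m)+\sum_{i\ge4}e_i(m-e_i).
\]
If $h>3m$, then $Q\ge2m(h-3m)$, which bounds $h$. If $h=3m$, then $e_1=m$ and $\sum e_i=9m$. As $n\ge10$, some $e_i$ is less than $m$, and $Q\ge m-1$. So there are finitely many integral vertices modulo $W$.

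Finally, let $g=1$ and $P\le-k$. Realizability gives $P\equiv Q\pmod2$. For each odd prime $p$, the proof of \cite[Proposition 5.7]{DHN} provides a symplectic torus bundle $M_p$ over the torus with torsion $c_1$, rank two hyperbolic intersection form, and $H_1(M_p;\ZZ)=\ZZ^2\oplus\ZZ_p$. Choose positive integers $t_1,\dots,t_k$ with sum $-P$. Then $Q+\sum t_i^2$ is even, so it is the square of a forward integral class $u$ on $M_p$. The only exceptional classes of $M_p\#k\bCP$ are the $E_i$. The description (S1) of the symplectic cone holds whenever $b_2^+=1$ \cite{LiLiu}, so $u-\sum t_iE_i$ is a symplectic class. It has the required data. KB surgery preserves the odd torsion of $H_1$ \cite[proof of Proposition 5.7]{DHN}, so different primes give inequivalent manifolds.
\end{proof}

The explicit count of \cite[Theorem 4.13]{DHN} for $k\le3$ now extends to $k=4$.

\begin{corollary}\label{cor:four}
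In Theorem \ref{thm:count}\textup{(ii)} with $k=4$, $\cN_{\tA}$ is the number of integer tuples $(a,t_1,\dots,t_4)$ such that
\[
1\le t_1\le\dots\le t_4\le a/2,\qquad Q=aP+2(g-1)a^2+\sum_it_i(a-t_i),
\]
and such that $t_2+t_3\le t_1+t_4$ if $\sum t_i$ is even, and $t_2+t_3+t_4\le a+t_1$ if $a+\sum t_i$ is even.
\end{corollary}

\begin{proof}
A vertex is determined by $a$ and the vector $u=(a/2-\delta_i)_i$ in the open cube $(-a/2,a/2)^4$. The group $W$ and the reflections in $F-2E_i$ act by all signed permutations of $u$. So we may take $u_1\ge\dots\ge u_4\ge0$, and we put $t_i=a/2-u_i$. As in the proof of \cite[Theorem 4.13]{DHN}, the signed permutation classes that contain an integral vertex correspond to the integer solutions of the displayed conditions.

The other elements of $\Delta$ act as reflections in the vectors $(\pm1,\pm1,\pm1,\pm1)$. With the signed permutations they generate the Weyl group of type $F_4$, in which the signed permutations have index three. The orbit of $u$ thus consists of at most three classes, any two of which differ by one reflection. So the components correspond to the orbits meeting the cube.

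The two other classes in the orbit are obtained by reflecting in $(1,1,1,1)$ and in $(1,1,1,-1)$. Their sup norms are $\frac12(u_1+u_2+u_3-u_4)$ and $\frac12(u_1+u_2+u_3+u_4)$. They have integral $t_i$ exactly when $\sum t_i$, respectively $a+\sum t_i$, is even. If one of these norms equals $u_1$, the reflected vector is a signed permutation of $u$. So each component of $\mathbb X$ has a unique integral class of least sup norm. The last two inequalities of the statement say that $u$ is this class.
\end{proof}

\section{Leaving Kodaira dimension $-\infty$}\label{sec:kod}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Perform a logarithmic transform of multiplicity $j$ on a smooth fiber of a general rational elliptic surface. The result is again rational, diffeomorphic to $X_9$. Its general fiber has class $jf$, where $f$ is its first Chern class. Blow up the node of a nodal fiber lying in a cusp neighborhood. We obtain $X_{10}$ with a smooth rational curve
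\[
Z=jf-2E_{10},\qquad Z^2=-4.
\]
The rational blowdown of $Z$ is a logarithmic transform of multiplicity two \cite[Theorem 3.1]{FS}, so it is $E(1)_{2,j}$.

Let $\tilde x$ be an integral K\"ahler class with $\tilde x\cdot Z=2e$ even. Proposition \ref{prop:flip} gives a symplectic form $\omega$ in the integral class $\tilde x+eZ$, with a Lagrangian Klein bottle in the class $Z\bmod2$. By part (ii) of that proposition, the surgery is $E(1)_{2,j}\#\bCP$. Since $c_1=\frac12Z-(\frac j2-1)f$ and $f\cdot Z=0$,
\[
c_1\cdot[\omega]=-e-\Big(\frac j2-1\Big)\,\tilde x\cdot f<0.
\]
The surface $E(1)_{2,j}$ is an Enriques surface for $j=2$ and is properly elliptic for $j\ge3$. The symplectic Kodaira dimension depends only on the oriented smooth manifold, and it agrees with the holomorphic one \cite{Li,DZ}. This proves the first part.

For $j=2$ we have $Z=2c_1$, so the bottle is null-homologous modulo $2$. Given $x\in\cC$ with $c_1\cdot x=0$, take $\tilde x=x-\epsilon c_1$, which lies in $\cC$ for small $\epsilon>0$. As $c_1^2=-1$, we have $\tilde x\cdot Z=2\epsilon$. Proposition \ref{prop:flip} then gives a null-homologous Lagrangian Klein bottle for the class $\tilde x+\epsilon Z=x+\epsilon c_1$.
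\end{proof}

\end{document}
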